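\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\qedbox}{\hfill$\square$\medbreak}

\begin{document}

\title{Comments on the Lorenz--Chen equivalence problem:\\ The two classical systems are not topologically equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\bigbreak
{\bf Abstract.}\ This note proves that no homeomorphism of $\mathbb R^3$ carries the orbits of the classical Lorenz system onto those of the classical Chen system, even if time is reparametrized or reversed. The result holds on an explicit region of Chen parameters.
\bigbreak

The two families compared here are the Lorenz system
\begin{equation}\label{lor}
\dot X=\sigma(Y-X),\qquad \dot Y=\rho X-Y-XZ,\qquad \dot Z=-\beta Z+XY,
\end{equation}
with classical parameters $\{\sigma,\rho,\beta\}=\{10,28,8/3\}$, and the Chen system
\begin{equation}\label{chen}
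\dot x=a(y-x),\qquad \dot y=(c-a)x+cy-xz,\qquad \dot z=-bz+xy,
\end{equation}
with classical parameters $\{a,b,c\}=\{35,3,28\}$.

In [1], a linear scaling, which reverses time when $c>0$, is used to put (\ref{chen}) in the form (\ref{lor}) with $\rho+\sigma=-1$. In [2], it is objected that this plane misses the classical Lorenz parameters, and the two classical systems are called topologically non-equivalent on the authority of [3]. However, [3] raises both the smooth and the topological question and answers only the first. It shows that a generic Chen system is not smoothly conjugate to any Lorenz system by comparing eigenvalues, which a homeomorphism need not preserve. The equilibria of the two classical systems have the same topological types.

Further differences are discussed in [4], and numerically obtained templates are compared in [5]. The closest work is [6]. It proves that a normal form containing both families has homoclinic orbits twisting around the symmetry axis, and shows by simulation that such twisting shapes the Chen attractor. This does not exclude a homeomorphism, which need respect neither the symmetry nor its axis. The present note supplies a proof of topological non-equivalence, which appears to be the first.

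Call $\Lambda$ a {\it standard Lorenz attractor} if it is a geometric Lorenz attractor [7] whose periodic orbits are carried by the Lorenz template [8] and include the words $L^iR^j$, $1\le i,j\le5$. By Tucker's theorem [9] (see also [10]), the classical Lorenz system has a robust geometric Lorenz attractor with this template. By [11], every primitive word of length between $2$ and $14$ occurs in it. Hence (\ref{lor}) has a standard Lorenz attractor at and near the classical parameters. Besides the presence of the words $L^iR^j$, only the following familiar properties will be used.
\begin{enumerate}
\item[(A)] $\Lambda$ is compact, asymptotically stable, and the $\omega$-limit set of one of its points. It contains exactly one equilibrium, a saddle with one-dimensional unstable manifold.
\item[(B)] If a nonempty compact invariant subset of $\Lambda$ avoids the saddle, each of its neighborhoods contains a periodic orbit of $\Lambda$.
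\item[(C)] The periodic orbits of $\Lambda$ are labelled by distinct primitive cyclic words containing both $L$ and $R$. They are knotted and linked as on the template.
\item[(D)] The unstable manifold of a periodic orbit of $\Lambda$ is an injectively immersed open annulus in $\Lambda$, some of whose orbits converge to the saddle. The orbits of the annulus can be transversely oriented so that the right-hand neighbors of every such orbit leave the saddle along one fixed separatrix, and the left-hand neighbors along the other.
\end{enumerate}
Property (B) is the closing lemma, since such subsets are hyperbolic. Property (D) holds because the one-dimensional Lorenz map is expanding and is increasing on both sides of its discontinuity.

\medbreak\noindent{\bf Theorem.} {\it Assume that
\begin{equation}\label{par}
\tfrac45a\le c<a,\qquad 0<b\le\tfrac3{35}a,
\end{equation}
and let $\Lambda$ be a standard Lorenz attractor of a flow on $\mathbb R^3$. Then no homeomorphism of $\mathbb R^3$ maps the orbits of that flow, even only in a neighborhood of $\Lambda$, onto orbits of (\ref{chen}), whether it preserves or reverses their direction.

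In particular, the Chen system with parameters $\{35,3,28\}$ is not topologically equivalent to the Lorenz system with parameters at or near $\{10,28,8/3\}$, nor to its time reversal.}
\medbreak

Reversal is easily excluded. It would make the image of $\Lambda$ a compact repeller of (\ref{chen}), so that some open set would stay bounded in backward time. This is impossible because the divergence $c-a-b$ is negative. The rest of the note treats the direction-preserving case, with (\ref{par}) assumed throughout.

\bigbreak
To begin, rewrite (\ref{chen}) in a scaled version of the known normal form used in [6]. Put
\[
z_*=2c-a,\qquad \omega=\sqrt{az_*},\qquad p=x\sqrt{\frac{2a-b}{2\omega^3}},\qquad u=\frac{z-x^2/(2a)}{z_*}.
\]
With a prime denoting the derivative with respect to $\omega t$,
\begin{equation}\label{nf}
p''+\delta p'+\zeta p=0,\qquad u'=p^2-\alpha u,\qquad \zeta=u-1+\varepsilon p^2,
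\end{equation}
where $\delta=(a-c)/\omega$, $\alpha=b/\omega$ and $\varepsilon=\omega/(2a-b)$. Let $\lambda>0$ solve $\lambda^2+\delta\lambda=1$. We have $\omega/a\ge\sqrt{3/5}$, and $\omega/a<\lambda$ because $(\omega/a)^2+\delta\omega/a=c/a<1$. Therefore
\begin{equation}\label{box}
0<\delta<0.26,\quad 0<\alpha<\tfrac19,\quad 0.77<\lambda^2<1,\quad 0.38<\varepsilon<0.525\lambda.
\end{equation}

Solutions exist for all time, since the derivative of $x^2+y^2+z^2$ is a quadratic form. The flow commutes with the rotation $S(p,p',u)=(-p,-p',u)$. Its axis is invariant, and off the axis all zeros of $p$ are simple. The origin $O$ has eigenvalues $\lambda,-1/\lambda,-\alpha$. Let $\Gamma_\pm$ be the separatrix leaving $O$ with $\pm p>0$. At the other two equilibria $C_\pm$ the characteristic polynomial is
\[
\nu^3+(\delta+\alpha)\nu^2+\alpha\Big(\delta+\frac{2\varepsilon}{1+\alpha\varepsilon}\Big)\nu+2\alpha.
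\]
The product of the middle coefficients is less than $2\alpha$, so $C_\pm$ have two-dimensional unstable manifolds.

Let $H$ be the half-plane $\{p=0,\ p'>0\}$. Near $O$ we have $\zeta<0$, so an orbit off the axis that reaches $pp'\ge0$ has $|p|$ increasing until it leaves this neighborhood. In particular, orbits starting in $H$ close to $O$ follow $\Gamma_+$.

A {\it half-turn} is an orbit segment between consecutive zeros of $p$. The part of $\Gamma_+$ before its first zero also counts as one. A half-turn is {\it simple} if $p$ has exactly one critical point on it, and that point is nondegenerate.

\medbreak\noindent{\bf Lemma 1.} {\it On $\Gamma_+$, and on the forward orbit of each point $(p,p',u)=(0,q,0)$ with $q>0$, the first two half-turns exist and are simple. Their duration is bounded uniformly for $q\ge1$.}
\medbreak

\noindent{\it Proof.} We follow four successive stages of the motion.

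(i) {\it First rise.} Let $q>0$, $v=p'/p$ and $s=\int_0^tp^2$. Then $0\le u\le s$ and, while $p>0$,
\[
\frac{d(p^2)}{ds}=2v,\qquad \frac{dv}{ds}=\frac{1-u-v^2-\delta v}{p^2}-\varepsilon,\qquad \frac{du}{ds}=1-\frac{\alpha u}{p^2}.
\]
For $0\le s\le s_*=2.0125$ define
\[
\theta=\Big(1-\frac s{2.3}\Big)^{1/3}\in[\tfrac12,1],\qquad G=2\lambda s\theta^2,\qquad \varphi=\tfrac12G_s=\lambda\,\frac{5\theta^3-2}{3\theta}.
\]
Then $-\varphi_s=2\lambda(5\theta^3+1)/(20.7\,\theta^4)>0.57\lambda>\varepsilon$. We claim that
\[
F:=1-s-\varphi^2-\delta\varphi-(\varphi_s+\varepsilon)G\ge0.
\]
Use $G\varphi_s+\varphi^2=\lambda^2\theta(5\theta^3-4)$, $\delta\lambda=1-\lambda^2$ and $2\varepsilon\lambda\le1.05\lambda^2$. With $Q=1+\theta+\theta^2$, these give
\[
\frac F{1-\theta^3}\ge\lambda^2\Big(5\theta+\frac1Q-2.415\,\theta^2\Big)+(1-\lambda^2)\,\frac{5-3/Q}{3\theta}-2.3.
\]
By $1/Q\ge(2-\theta)/3$ and concavity, the first bracket is at least $1.89+\theta$ on $[\frac12,1]$. Since $Q\ge7/4$, the second fraction on the right is at least $23/(21\theta)\ge3.65-3.05\,\theta$. The resulting lower bound is affine in each of $\lambda^2$ and $\theta$, and is positive at the four corners of $[0.77,1]\times[\frac12,1]$. This proves the claim.

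Initially $v>\varphi$. At a first contact $v=\varphi$ we would have $p^2>G$, hence $p^2(v-\varphi)_s>F\ge0$, which is impossible. Thus $s$ reaches $s_*$ before $p$ vanishes, and on $(0,s_*]$
\begin{equation}\label{bar}
v\ge\varphi,\qquad p^2\ge G,\qquad u\ge s-\int_0^s\frac{\alpha\,ds}{2\lambda\theta^2}\ge s-0.44(1-\theta).
\end{equation}
As $q\to0$, these orbits converge to $\Gamma_+$ after a time shift. The part of $s$ accumulated near $O$ is uniformly small, because $p^2\ge G$. So (\ref{bar}) holds on $\Gamma_+$ too, with $s=\int_{-\infty}^tp^2$.

By (\ref{bar}), $p'>0$ for $s<1.38$. At $s=1.38$, where $\theta^3=2/5$, we have $G>1.3$, so $p>1.14$. At $s=s_*$ we have $u>1.79$. Between these two values,
\[
\zeta\ge s-0.44(1-\theta)-1+0.38\,G>0.75,
\]
because the middle expression is concave in $s$ and exceeds $0.75$ at both ends.

(ii) {\it First fall.} From $s=1.38$, follow the orbit as long as $p>0$ and $\zeta>0.62$. This interval extends beyond $s=s_*$, and its length is bounded by Sturm comparison. It contains at most one critical point of $p$, a nondegenerate maximum $p_{\max}>1.14$. After that point, $e=(p'^2+0.62p^2)^{1/2}$ satisfies $e'\ge-\delta|p'|$. Hence
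\[
e\ge(\sqrt{0.62}-0.26)\,p_{\max}>0.6.
\]
With $r^2=0.21$, this gives $p'^2\ge r^2-p^2$. Since $1.85\alpha<r^2$, the quantity $\min(u,1.85)$ can decrease only when $p<r$, and then at a rate at most $r^2-p^2$. Its total decrease is therefore at most
\begin{equation}\label{loss}
\int_0^r\sqrt{r^2-p^2}\,dp=\frac{\pi r^2}4<0.165.
\end{equation}
Thus $u>1.625$ and $\zeta>0.625$ after $s=s_*$. The interval must end at a zero of $p$, where $|p'|>0.6$ and $u>1.625$.

(iii) {\it Second rise.} Apply $S$, so that $p'>0$ at this zero. While $u>1.4$ and $p'>0$ we have $p''\le-0.4p$, so this stage lasts at most $\pi/(2\sqrt{0.4})<2.49$. We show that it cannot end with $u=1.4$.

If initially $u\ge1.85$, then $u\ge1.85\exp(-2.49/9)>1.4$ throughout. Suppose instead that initially $u<1.85$. Since $u''+\alpha u'=2pp'>0$, the function $u$ decreases only on an initial interval. There $p<r$ and $\zeta<0.85+0.525r^2<1$. Hence $(p'^2+p^2)^{1/2}$ has derivative at least $-\delta p'$, and stays above $0.6-0.26r>r$. So (\ref{loss}) applies again and gives $u>1.46$. In both cases the stage ends at a nondegenerate maximum of $p$ with $u>1.4$.

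(iv) {\it Second fall.} Measure time from this maximum and put $\psi=6-t$. Then $\zeta\ge1.4\exp(-t/9)-1\ge(7\psi-24)/45$. While $p>0$ and $t\le6$, the equation $v'=-v^2-\delta v-\zeta$ gives
\[
(v\psi^2)'\le(1+\delta\psi/2)^2-\zeta\psi^2\le(1+0.13\psi)^2+\tfrac8{15}\psi^2-\tfrac7{45}\psi^3.
\]
Divided by $\psi^2$, the last expression is decreasing in $\psi$. So it changes sign once, from negative to positive, as $t$ increases. Its integral over $[0,6]$ is $11.8968+38.4-50.4<0$, so all its integrals over $[0,t]$, $0<t\le6$, are negative. Hence $v\psi^2<0$ for $t>0$. This cannot persist until $t=6$, where $\psi=0$. Thus $p$ reaches zero before then, with $p'<0$ all the way.

Finally, let $q\ge1$. In stage (i), while $p\le1/2$ and $t\le1$, we have $\zeta<0$ and $p'\ge\exp(-\delta t)$. So $p$ reaches $1/2$ before $t=1$, and then $s'\ge1/4$ until $s=1.38$. The later stages have bounded durations, as shown above. \qedbox

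Next, consider how the number of maxima in a half-turn can change. A degenerate critical point of $x$ with $x>0$ is a point
\[
m(\xi):\quad (x,y,z)=(\xi,\xi,z_*),\qquad \xi>0,
\]
and $m(\xi_*)=C_+$ for $\xi_*=\sqrt{bz_*}$. The idea of following this line backward in time is taken from the shooting method of Hastings and Troy [12].

\medbreak\noindent{\bf Lemma 2.} {\it If $0<\xi<\xi_*$, the backward orbit of $m(\xi)$ reaches a point $\mu(\xi)\in H$ without meeting another critical point of $x$. If $\xi>\xi_*$, the backward orbit of $m(\xi)$ is not a bounded subset of $\{z>0\}$.}
\medbreak

\noindent{\it Proof.} In the original variables,
\begin{equation}\label{id1}
\frac d{dt}\big(e^{(a-c)t}\dot x\big)=-ae^{(a-c)t}(z-z_*)x.
\end{equation}
Moreover, whenever $\dot z=0$ and $x>0$, the ratio $w=y/x$ satisfies
\begin{equation}\label{id2}
\ddot z=x^2\big[(w-1)(aw+a-c)+w(\xi_*^2-x^2)/b\big].
\end{equation}
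Let the orbit be at $m(\xi)$ when $t=0$, so that $\dot z(0)=\xi^2-\xi_*^2$.

Suppose $\xi<\xi_*$, and that $x>0$, $\dot z<0$ on $(t_0,0]$. By (\ref{id1}), $\dot x>0$ on $[t_0,0)$. If $x(t_0)>0$, then $w>1$ and $x<\xi$ at $t_0$. So $\dot z(t_0)=0$ would give $\ddot z(t_0)>0$ by (\ref{id2}), a contradiction. Thus $\dot z<0$ persists backward as long as $x>0$. By (\ref{id1}), $\dot x$ is positive and grows in backward time, so $x$ reaches zero.

Suppose $\xi>\xi_*$ and $z>0$ for all $t\le0$. If $\dot z>0$ on $(t_0,0]$, then (\ref{id1}) gives $\dot x<0$ and $x>\xi$ on $[t_0,0)$. Also $xy\ge bz>0$, so $0<w<1$. Now $\dot z(t_0)=0$ would give $\ddot z(t_0)<0$, again a contradiction. Hence $\dot z>0$ for all $t<0$, and (\ref{id1}) gives $x\to\infty$ as $t\to-\infty$. \qedbox

To proceed, suppose that a direction-preserving homeomorphism $h$ as in the Theorem exists, and put $A=h(\Lambda)$. This set inherits (A), (B) and (D) in their topological form, as well as (C) up to mirror image. Comparing unstable dimensions shows that $O\in A$ and $C_\pm\notin A$. Orbits in $A$ are bounded in the past, so
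\[
u(t)=\int_{-\infty}^te^{-\alpha(t-\tau)}p(\tau)^2\,d\tau
\]
on them. Thus $u>0$ on $A\setminus\{O\}$, and $A$ meets the axis only at $O$.

Although $h$ need not respect the symmetry, $SA=A$. Indeed, an orbit whose $\omega$-limit set is $SA$ comes arbitrarily close to $O$, and so enters the basin of $A$. This gives $SA\subset A$, and equality follows by applying $S$.

\medbreak\noindent{\bf Lemma 3.} {\it Distinct periodic orbits in $A$ have nonzero linking number. The orbits $\gamma_2=h(L^2R^2)$ and $\gamma_3=h(L^3R^3)$ are invariant under $S$, each meets $H$ exactly once, and $|\lk(\gamma_2,\gamma_3)|=4$.}
\medbreak

\noindent{\it Proof.} On the template, the linking number of two orbits counts the pairs consisting of an $L$-strand of the first and an $R$-strand of the second that cross [8]. They cross when the $L$-strand ends to the right of the $R$-strand, the endpoints being ordered lexicographically by their itineraries. If both words contain both letters, such a pair exists. This proves the first assertion.

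Write $(i,j)$ for $L^iR^j$. For distinct orbits $(i,j)$ and $(k,l)$, the endpoints to be compared are $L^mR^jL^i\cdots$, $0\le m<i$, and $R^nL^kR^l\cdots$, $0\le n<l$. The first is the larger exactly in the following cases: $m=n=0$; $n=0<m<k$; $m=0<n<j$; $n=0$, $m=k$, $j>l$; and $m=0$, $n=j$, $i<k$. Therefore
\begin{equation}\label{link}
\lk\big((i,j),(k,l)\big)=\min(i,k)+\min(j,l)-1+\chi,
\end{equation}
where $\chi=1$ if $(i-k)(j-l)>0$, and $\chi=0$ otherwise. In particular, $(2,2)$ and $(3,3)$ have linking number $4$.

The braid index of a Lorenz knot is the number of blocks $L^iR^j$ in its word [13]. So the unknotted periodic orbits of $A$ are precisely the images of the orbits $(i,j)$ in $\Lambda$. The rotation $S$ permutes them and preserves linking numbers. Let $\mathcal U_n$ be the set of those with $i,j\ge n$, and let $n\le3$.

By (\ref{link}), $(n,n)$ links every other member of $\mathcal U_n$ at most $2n$ times, with equality exactly on $\mathcal U_{n+1}$. No other member obeys this bound. To see this, we may suppose $i>n$. Then $(i,j)$ links $(n+2,n+1)$ at least $2n+1$ times, unless it is that orbit, in which case it links $(n+1,n)$ exactly $2n+1$ times. By induction, $S$ preserves $\mathcal U_n$ and fixes $(n,n)$ for $n=1,2,3$.

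Now apply Murasugi's congruence [14]. If a knot is invariant under a rotation of order two, misses the axis, and links it $d$ times, its Alexander polynomial satisfies
\[
\Delta(t)\equiv(1+t+\dots+t^{d-1})\,\Delta_0(t)^2\pmod 2
\]
up to a power of $t$, where $\Delta_0$ belongs to the quotient knot. For the unknots $\gamma_2,\gamma_3$ this forces $d=1$. The half-plane $H$ is bounded by the axis and is always crossed in the same direction, so each of them meets it once. \qedbox

\noindent{\bf Lemma 4.} {\it A forward orbit in $A$ on which $p$ has only finitely many zeros converges to $O$.}
\medbreak

\noindent{\it Proof.} By symmetry, assume that its $\omega$-limit set $\Omega$ lies in $\{p\ge0\}$. If $\Omega$ contains $O$ and another point, it contains $\Gamma_+$ or $\Gamma_-$. But $p$ changes sign on both, by Lemma 1. If $O\notin\Omega$, then $\Omega\subset\{p>0\}$, because zeros of $p$ off the axis are simple. By (B), $A$ then has a periodic orbit in $\{p>0\}$. A plane separates this orbit from its image under $S$, so their linking number is zero, contrary to Lemma 3. Hence $\Omega=\{O\}$. \qedbox

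Let $D\subset H$ be the open set of points that begin a half-turn. For $k\in D$, let $f(k)\in H$ be the image under $S$ of the end of this half-turn, and let $N(k)$ be the number of local maxima of $p$ on it. The map $f$ is continuous and injective. Put $P_0=O$, let $P_1$ be the image under $S$ of the first zero of $\Gamma_+$, and put $P_2=f(P_1)$. Finally, define
\[
E_0=H\cap\{u=0\},\qquad E_1=f(E_0),\qquad E_2=f(E_1).
\]
The lemmas give the following facts.
\begin{enumerate}
\item Points of $H$ near $P_0$ or $P_1$ belong to $D$ and have $N=1$. Also, $f(k)\to P_1$ as $k\to P_0$.
\item Each $E_j$ is a simple curve from $P_j$ to infinity. Indeed, by completeness of the flow and the time bound in Lemma 1, both half-turns leave every compact set as $q\to\infty$. The $E_j$ miss $A$, because $E_0$ does. They are pairwise disjoint, because an orbit leaving $E_0$ has $u>0$ thereafter. The three points $P_j$ are distinct.
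\item The smooth simple curve $\mu$ of Lemma 2 misses $E_0$, $E_1$ and $P_1$, whose half-turns are simple.
\item The points $g_2=\gamma_2\cap H$ and $g_3=\gamma_3\cap H$ are fixed by $f$.
\end{enumerate}

\noindent{\it Proof of the Theorem.} Let $W\subset A$ be the unstable manifold of $\gamma_2$. Give it its annulus topology, as the increasing union of the forward images of the local unstable set. Both $h$ and $S$ respect this topology. Choose the transverse orientation in (D) so that right-hand neighbors leave $O$ along $\Gamma_+$. Since $S$ preserves $W$ and exchanges $\Gamma_\pm$, it reverses this orientation.

The flow is transverse to $H$, so $W\cap H$ is a one-dimensional submanifold of $W$ that crosses the orbits. Let $K$ be its component through $g_2$. It is not a circle, because it crosses $\gamma_2$ exactly once and $\gamma_2$ separates $W$. So $K$ is a line, which we orient from left to right. It contains none of the points $P_j$, and it does not contain $g_3$.

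Call a point $k\in K\setminus D$ a {\it cut}. By Lemma 4, its orbit converges to $O$ with $p>0$. Its left-hand neighbors leave along $\Gamma_-$, so their next zero occurs near $O$. Its right-hand neighbors leave along $\Gamma_+$. They have no zero during this passage near $O$, since such a zero would send them along $\Gamma_-$. Thus the cuts form a closed discrete subset of $K$, and at each cut $k$ the one-sided limits of $f$ are
\begin{equation}\label{lim}
f(k-0)=P_0,\qquad f(k+0)=P_1.
\end{equation}

Let $K_0$ be the component of $K\cap D$ through $g_2$. Every orbit of $W$ tends to $\gamma_2$ in backward time, so $f^{-1}$ is defined and continuous on $W\cap H$. By connectedness, $f^{-1}(K)\subset K_0$ and $f(K_0)\subset K$. Hence
\begin{equation}\label{onto}
f:K_0\to K\quad\mbox{is an orientation-reversing homeomorphism.}
\end{equation}
There is at least one cut. Otherwise $f(K)=K$, and since every orbit of $W$ meets $K$, every such orbit would have infinitely many zeros in forward time. But by (D) some orbit of $W$ converges to $O$, and it has no zeros once it stays near $O$. Two cases remain.

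\smallbreak
{\it Case 1: there are cuts on both sides of $g_2$.} By (\ref{lim}) and (\ref{onto}), the left end of $K$ converges to $P_0$ and the right end to $P_1$. By Fact 1, the number $M$ of cuts is finite, and $M\ge2$. By Fact 2, the closure $J$ of $E_0\cup K\cup E_1$ in the sphere $\{p=0\}\cup\{\infty\}$ is a Jordan curve.

Follow $N$ along $K$ from left to right. Nondegenerate critical points persist, and no maximum occurs near $O$. So $N$ can change only at a cut or through a degenerate critical point. Passing a cut adds exactly one maximum, that of the first half-turn of $\Gamma_+$. By Lemma 2, a degenerate critical point occurs only for points of $K\cap\mu$, and only once before the next zero.

At $m(\xi)$ with $\xi<\xi_*$, the third derivative of $x$ equals $a\xi(\xi_*^2-\xi^2)>0$. So the surface $\ddot x=0$ is transverse to the flow there, and it has $(x,\dot x)$ as local coordinates. The value $\kappa$ of $\dot x$ at the passage through this surface is therefore a smooth function on $H$ near $\mu(\xi)$, with nonzero gradient and local zero set $\mu$. An additional maximum is present exactly when $\kappa<0$. Thus the net contribution of degenerate critical points is the algebraic intersection number $I$ of $K$ with $\mu$, co-oriented by $\kappa$. If a cut lies on $\mu$, the two contributions arise on separate parts of the orbit and simply add. Since $N=1$ near both ends of $K$,
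\[
M+I=0.
\]

The points $(x,y,z)=(0,0,z_*)$ and $C_+$ lie outside the compact invariant set $A$. Hence $\mu(\xi)\notin A$ for $\xi$ near $0$ or $\xi_*$. By Fact 3, $I$ is then the intersection number of $J$ with a compact subarc of $\mu$ whose ends are off $J$. The Jordan curve theorem gives $|I|\le1$, which contradicts $M\ge2$.

\smallbreak
{\it Case 2: there are cuts on only one side of $g_2$.} By (\ref{lim}) and (\ref{onto}), the half of $K$ without cuts runs from $g_2$ to $P_j$, where $j=0$ if it is the left half and $j=1$ if it is the right half. Its image under $f$ is the other half, which therefore ends at $P_{j+1}$. The closure $J$ of $E_j\cup K\cup E_{j+1}$ is again a Jordan curve, and it misses $g_3$.

Let $B$ be a ball centered at $O$ with $A$ in its interior. Choose $k\in E_j$ so far out that the half-turns of $k$, and of all later points of $E_j$, miss $B$. Let $\eta$ be the path from $g_2$ to $k$ along the cut-free half of $K$ and then along $E_j$. If $j=0$, let it bypass $O$ by a very short detour in $H$. By Fact 1, $\eta\subset D\setminus\{g_3\}$, and $f$ maps the detour close to $P_1$. Form a loop $\ell\subset H$ from $\eta$, a path in $H\setminus B$ from $k$ to $f(k)$, and $f(\eta)$ reversed.

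The half-turns starting on $\eta$, together with their images under $S$, form a $2$-chain disjoint from $\gamma_3$. Its boundary is $\gamma_2-\ell-S\ell$ plus a cycle outside $B$. Since $S\gamma_3=\gamma_3$,
\[
\lk(\gamma_2,\gamma_3)=2\lk(\ell,\gamma_3).
\]
The orbit $\gamma_3$ meets $H$ only at $g_3$, so $\lk(\ell,\gamma_3)$ is, up to sign, the winding number of $\ell$ around $g_3$. This is the intersection number of $\ell$ with a segment in $B$ from $g_3$ to a point of the axis with $u<0$. Inside $B$, the loop $\ell$ agrees with $J$ except for the small detours, which do not change this number. So it is $0$ or $\pm1$, and $|\lk(\gamma_2,\gamma_3)|\le2$. This contradicts Lemma 3 and completes the proof. \qedbox

In closing, the scope of the result should be made clear. It proves the topological non-equivalence asserted in [2] for the two classical systems, and it does so without assuming that the Chen system has a chaotic attractor. The only computer-assisted inputs are the published results [9,\,11] on the Lorenz side. The Theorem does not cover Lorenz parameters without a standard Lorenz attractor, so the comparison with {\it every} Lorenz system, made in [3] for smooth conjugacy, is not settled here for homeomorphisms.

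\bigbreak
\noindent{\bf References}
{\small
\begin{enumerate}
\item[{[1]}] A. Algaba, F. Fern\'andez-S\'anchez, M. Merino and A. J. Rodr\'{\i}guez-Luis, ``Chen's attractor exists if Lorenz repulsor exists: The Chen system is a special case of the Lorenz system,'' Chaos 23, 033108 (2013).
\item[{[2]}] G. Chen, Comments on [1], arXiv:1308.4074 (2013).
\item[{[3]}] Z. Hou, N. Kang, X. Kong, G. Chen and G. Yan, ``On the nonequivalence of Lorenz system and Chen system,'' Int. J. Bifurcation Chaos 20, 557--560 (2010).
\item[{[4]}] G. A. Leonov and N. V. Kuznetsov, ``On differences and similarities in the analysis of Lorenz, Chen, and Lu systems,'' Appl. Math. Comput. 256, 334--343 (2015).
\item[{[5]}] M. Rosalie, ``Templates of two foliated attractors: Lorenz and Chen systems,'' Int. J. Bifurcation Chaos 26, 1650037 (2016).
\item[{[6]}] V. N. Belykh, N. V. Barabash and A. E. Suroegina, ``Twisted homoclinic orbits in Lorenz and Chen systems: rigorous proofs from universal normal form,'' arXiv:2512.10552 (2025).
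\item[{[7]}] J. Guckenheimer and R. F. Williams, ``Structural stability of Lorenz attractors,'' Publ. Math. IH\'ES 50, 59--72 (1979).
\item[{[8]}] J. S. Birman and R. F. Williams, ``Knotted periodic orbits in dynamical systems I: Lorenz's equations,'' Topology 22, 47--82 (1983).
\item[{[9]}] W. Tucker, ``A rigorous ODE solver and Smale's 14th problem,'' Found. Comput. Math. 2, 53--117 (2002).
\item[{[10]}] \'E. Ghys, ``Knots and dynamics,'' Proc. ICM Madrid 2006, Vol. I, 247--277.
\item[{[11]}] Z. Galias and W. Tucker, ``Validated study of the existence of short cycles for chaotic systems using symbolic dynamics and interval tools,'' Int. J. Bifurcation Chaos 21, 551--563 (2011).
\item[{[12]}] S. P. Hastings and W. C. Troy, ``A shooting approach to the Lorenz equations,'' Bull. Amer. Math. Soc. 27, 298--303 (1992).
\item[{[13]}] J. Franks and R. F. Williams, ``Braids and the Jones polynomial,'' Trans. Amer. Math. Soc. 303, 97--108 (1987).
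\item[{[14]}] K. Murasugi, ``On periodic knots,'' Comment. Math. Helv. 46, 162--174 (1971).
\end{enumerate}}

\end{document}
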